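\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\em Proof.}\ }{\hfill$\Box$\par\medskip}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{A short proof of the combination theorem for Veech subgroups of the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Leininger--Reid combination theorem for Veech groups. Both of its conclusions, that the amalgam embeds and that its elements are pseudo-Anosov apart from the obvious exceptions, follow from one inequality between three geometric intersection numbers. The inequality is proved by counting crossings of arcs, with no use of curve complexes or limits of laminations.
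\end{abstract}

\section{Introduction}

Let $R$ be a connected oriented surface of finite type. Its {\em mapping class group} $\Mod(R)$ consists of the orientation preserving homeomorphisms of $R$ up to isotopy, and its elements are called {\em automorphisms}.

Kleinian groups have long served as a model for subgroups of $\Mod(R)$. One classical construction begins with two Fuchsian groups sharing a cusp and moves one of them far away by a parabolic that commutes with the cusp group. The Klein--Maskit combination theorem then identifies the group they generate as an amalgamated product. Leininger and Reid \cite{LR} carried this over to $\Mod(R)$, with Veech groups in place of Fuchsian groups. Here is their result for two factors; the full statement is Theorem \ref{main}.

\begin{theorem}[Leininger--Reid]\label{twofactor}
Let $A_0$ be the core of a sparse annular decomposition for both $q_1$ and $q_2$, with the same stabilizer $G_0$ in the Veech groups $G(q_1)$ and $G(q_2)$. Let $h$ be a pure automorphism that centralizes $G_0$ and is pseudo-Anosov on each component of $R\setminus A_0$. For all large $k$, the natural map
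$$G(q_1)*_{G_0}h^kG(q_2)h^{-k}\to\Mod(R)$$
is injective, and an element is pseudo-Anosov unless it is conjugate into an elliptic or parabolic subgroup of a factor.
\end{theorem}

The best known application is to closed surface subgroups of $\Mod(R)$ in which only one conjugacy class, up to powers, fails to be pseudo-Anosov; see \cite{LR}, the correction to the examples in \cite{Le}, and \cite{DDLRS} for recent work on these groups.

The original proof plays ping-pong on multi-curves. It rests on an analysis of flat geodesic representatives, on subsurface projections, and on the Masur--Minsky bound \cite{MM} for translation in the curve complex. A second argument, using limits of laminations and a theorem of Ivanov and McCarthy \cite{Iv}, detects the pseudo-Anosov elements. For closed surfaces, Udall \cite{Ud} later proved a combination theorem for parabolically geometrically finite groups, a class which contains the finitely generated Veech groups by work of Tang \cite{Ta}. His tools include the bounded geodesic image theorem and the Behrstock inequality, and he obtains coarse geometric conclusions that we do not address. Related results appear in \cite{A+,DHS,Mg}.

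Our proof is a count. We show that if $\phi$ and $\phi'$ come from different factors and lie outside $G_0$, then every curve $c$ satisfies
\begin{equation}\label{key}
i(c,\phi(A_0))+i(c,\phi'(A_0))\ \geq\ 3\,i(c,A_0).
\end{equation}
The reason is that $A_0$ cuts $c$ into $i(c,A_0)$ arcs, and each arc contributes at least three to the left side. Indeed, each factor determines a finite set of ``short'' arcs, outside which every arc crosses every $\phi(A_0)$ at least three times, and a high power of $h$ makes these finite sets disjoint. If a cyclically reduced word fixed a curve, then (\ref{key}) would give a nonzero periodic sequence $x_j\geq0$ with $x_{j-1}+x_{j+1}\geq3x_j$, and no such sequence exists. Such words are therefore pseudo-Anosov, and in particular nontrivial.

Beyond elementary surface topology, we use only the Gauss--Bonnet formula and the Nielsen--Thurston classification. Several ingredients have precedents. The spine of an annular decomposition, and an arc crossing one of its edges, appear in \cite[\S7.2]{LR}; our finite set of short arcs replaces the ball about that arc used there. Inequalities between intersection numbers were used by Fathi \cite{Fa} and Hamidi-Tehrani \cite{HT} to prove that products involving Dehn twists are pseudo-Anosov. Counting the crossings of a single arc is also the idea of Leininger's proof of the Behrstock inequality, recorded in \cite{Man}.

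Sections \ref{group}--\ref{mcg} fix notation and recall standard facts, and \S\ref{statement} states the theorem. We count crossings in \S\ref{dual} and finish the proof in \S\ref{proofsect}, where we also note some extensions. A bound on dilatations is given in \S\ref{remarks}.

\section{Group theory}\label{group}

Let $G=G_1*_{G_0}\cdots*_{G_0}G_P$ be the product of groups $G_1,\dots,G_P$ amalgamated over a common subgroup $G_0$. A product $\phi_1\cdots\phi_r$ is {\em cyclically reduced} if $r\geq2$ and $\phi_j\in G_{p_j}\setminus G_0$, where $p_j\neq p_{j+1}$ for all $j$ modulo $r$.

An element of $G$ that is not conjugate into a factor is conjugate to a cyclically reduced product. To see this, take a shortest product of elements of the factors that represents its conjugacy class. No two cyclically consecutive letters lie in a common factor, since otherwise they could be merged.

\section{Topology and combinatorics of surfaces}\label{top}

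We treat the boundary components of $R$ as punctures. As in \cite{LR}, $R$ has type $(g,n)$, meaning genus $g$ and $n$ punctures, with $3g-3+n\geq2$.

\subsection{Curves and arcs}

A {\em curve} is a simple closed curve that is neither null-homotopic nor peripheral. A {\em multi-curve} is a disjoint union of pairwise non-isotopic curves. We write $i(\cdot,\cdot)$ for geometric intersection number, summed over components. A {\em bigon} between two transverse curves is an embedded disk in $R$ bounded by one subarc of each. By the bigon criterion \cite[Proposition 1.7]{FM}, transverse curves $a,b$ meet in exactly $i(a,b)$ points if and only if they form no bigon.

Let $S$ be the surface obtained by cutting $R$ open along a multi-curve $A$. We call $A$ {\em sparse} if no component of $S$ has type $(0,3)$, counting boundary circles as punctures. An {\em arc} in $S$ is a properly embedded compact interval with endpoints on $\partial S$. It is {\em essential} if it does not cut off an unpunctured disk. Endpoints may slide along $\partial S$ during an isotopy or homotopy, and homotopic essential arcs are isotopic. If a curve $c$ forms no bigon with $A$, then $A$ cuts it into $i(c,A)$ essential arcs; there are no arcs when $i(c,A)=0$.

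\subsection{Removing bigons}

\begin{lemma}\label{slide}
Let $A$ be a multi-curve, possibly empty. Suppose a multi-curve $B$ and a curve $c$ are each transverse to $A$ and form no bigon with $A$. Then $c$ can be isotoped, staying transverse to $A$, so that it crosses $B$ in exactly $i(c,B)$ points, none of them on $A$.
\end{lemma}

\begin{proof}
Perturb $c$ so that it is transverse to $B$ and misses $A\cap B$. If $|c\cap B|>i(c,B)$, choose an innermost bigon $D$ between $c$ and $B$. An arc of $A\cap D$ with both ends on one side of $D$ would cut off a bigon between $A$ and $c$, or between $A$ and $B$. So every such arc joins the two sides, and we can push $c$ across $D$ along these arcs. This lowers $|c\cap B|$ by two and leaves $|c\cap A|$ minimal. Now repeat.
\end{proof}

Such an isotopy does not change the isotopy classes in $S$ of the arcs of $c$. The case $A=\emptyset$ shows that any curve can be isotoped to form no bigon with a given multi-curve.

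\section{Quadratic differentials}\label{qd}

A nonzero integrable holomorphic quadratic differential $q$, for some complex structure of finite type on $R$, gives a Euclidean cone metric on $R$ with its punctures filled in. The {\em singularities} of $q$ are the cone points and the punctures. Away from them there are charts with transition maps $z\mapsto\pm z+w$, so directions of lines are well defined. A cone angle less than $2\pi$ can occur only at a puncture. We regard $q$ as defined up to isotopy.

An {\em annular decomposition} for $q$ is given by a direction in which all leaves are compact. The singular leaves in this direction form a finite graph $\sigma$, the {\em spine}. Its vertices are all the singularities, and its edges are straight segments. The complement of $\sigma$ is a union of open Euclidean annuli foliated by closed leaves. The middle leaves of these annuli form a multi-curve, the {\em core}. The decomposition is {\em sparse} if the core is sparse.

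\section{Mapping class group}\label{mcg}

\subsection{Pseudo-Anosov automorphisms}

We use the Nielsen--Thurston classification \cite{Th} in the following form: on a surface with $3g-3+n\geq1$, an automorphism is pseudo-Anosov if and only if none of its positive powers fixes the isotopy class of a curve. The next lemma is a familiar consequence.

\begin{lemma}\label{noarc}
Let $S$ be $R$ cut open along a sparse multi-curve. Suppose a homeomorphism $h$ of $S$ preserves each component and is pseudo-Anosov on it. Then no nonzero power of $h$ fixes the isotopy class of an essential arc.
\end{lemma}

\begin{proof}
Let $\alpha$ be an essential arc in a component $S'$. A regular neighborhood of the union of $\alpha$ and the boundary circles it meets is a pair of pants. None of its boundary circles is null-homotopic, since $\alpha$ is essential and $S'$ is not an annulus. They are not all peripheral in $S'$, since $S'$ does not have type $(0,3)$. So one of them is a curve in $S'$. If $\alpha$ were periodic under $h$, this curve would be periodic too.
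\end{proof}

\subsection{Veech groups}\label{veech}

Let $\Aff^+(q)<\Mod(R)$ be the group of automorphisms represented by homeomorphisms that permute the singularities of $q$ and are affine in its charts. Following \cite{LR}, we call any subgroup $G(q)<\Aff^+(q)$ a {\em Veech group}; it need not be finitely generated.

The derivative is a homomorphism $D:\Aff^+(q)\to\PSL_2(\mathbb R)$. A subgroup is {\em elliptic} or {\em parabolic} if its image is an elementary group of that type, the trivial group counting as elliptic. If $D\phi$ is hyperbolic, then $\phi$ is pseudo-Anosov, with invariant foliations in the two eigendirections \cite{Th}. Hence each element of $G(q)$ is pseudo-Anosov or generates an elliptic or parabolic subgroup.

\section{The combination theorem}\label{statement}

Suppose the multi-curve $A_0$ is the core of a sparse annular decomposition for each of $q_1,\dots,q_P$, and let $S$ be $R$ cut open along $A_0$. An automorphism $h$ and Veech groups $G(q_1),\dots,G(q_P)$ are {\em compatible} along $A_0$ when the following hold.
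\begin{enumerate}
\item The stabilizer of $A_0$ in $G(q_p)$ is the same group $G_0$ for every $p$.
\item $h$ centralizes $G_0$.
\item $h$ preserves each component of $A_0$ and of $S$, and is pseudo-Anosov on each component of $S$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 6.1]{LR}}]\label{main}
If $h,G(q_1),\dots,G(q_P)$ are compatible along $A_0$, then there are constants $K_2,\dots,K_P\geq0$ with the following property. Whenever $k_1=0$ and $k_p\geq k_{p-1}+K_p$ for $2\leq p\leq P$, the natural map
$$G(q_1)*_{G_0}h^{k_2}G(q_2)h^{-k_2}*_{G_0}\cdots*_{G_0}h^{k_P}G(q_P)h^{-k_P}\to\Mod(R)$$
is injective. An element of this group is pseudo-Anosov unless it is conjugate into an elliptic or parabolic subgroup of one of the factors.
\end{theorem}

From now on we fix an embedded representative of $A_0$. We isotope each $q_p$ so that its core is exactly this representative, and we represent $h$ by a homeomorphism preserving it.

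\section{Dual arcs}\label{dual}

In this section $q$ is any quadratic differential having an annular decomposition with core $A_0$, and $\sigma$ is the spine.

\subsection{Short arcs}

Since $S\setminus\sigma$ is a union of half-open annuli, $S$ with its punctures filled in is a regular neighborhood of the graph $\sigma$. A {\em dual system} for $q$ is a family of disjoint arcs in $S$, one for each edge of $\sigma$, where the arc for an edge crosses that edge once and is otherwise disjoint from $\sigma$. Any two dual systems are isotopic, because endpoints may slide along $\partial S$. A dual system cuts $S$ into one piece for each vertex of $\sigma$, and each piece is a disk with at most one puncture.

For an essential arc $\alpha$, let $\ell_q(\alpha)$ be the least number of crossings between a dual system and an arc isotopic to $\alpha$. Call $\alpha$ {\em short} if $\ell_q(\alpha)\leq2$, and let $F(q)$ be the set of isotopy classes of short arcs.

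\begin{lemma}\label{finite}
The set $F(q)$ is finite.
\end{lemma}

\begin{proof}
Fix a dual system $\Delta$. Mark two points on each arc of $\Delta$ and two on each interval of $\partial S\setminus\Delta$. After an isotopy, a short arc meets $\Delta\cup\partial S$ only in marked points and consists of at most three embedded subarcs, each lying in one piece. In a disk with at most one puncture, the embedded arcs joining two given boundary points fall into at most two homotopy classes relative to their endpoints. This leaves finitely many possibilities.
\end{proof}

\subsection{Counting crossings}

\begin{proposition}\label{count}
Let $\phi\in\Aff^+(q)$ with $\phi(A_0)\neq A_0$. Let $c$ be a curve that forms no bigon with $A_0$, and let $\alpha_1,\dots,\alpha_s$ be its arcs in $S$, where $s=i(c,A_0)$. Then
$$i(c,\phi(A_0))\ \geq\ \ell_q(\alpha_1)+\cdots+\ell_q(\alpha_s).$$
If $s=0$, then $i(c,\phi(A_0))>0$.
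\end{proposition}

\begin{proof}
Let $B$ be the image of $A_0$ under the affine representative of $\phi$. It is the core of an annular decomposition for $q$, and its direction differs from that of $A_0$ because $\phi(A_0)\neq A_0$. There is no bigon between $A_0$ and $B$. Indeed, a bigon would have straight sides, nonpositive curvature, and two corner angles $\theta_1,\theta_2>0$, so the Gauss--Bonnet formula would give $2\pi\leq(\pi-\theta_1)+(\pi-\theta_2)$.

We claim that the arcs of $B$ in $S$ include a dual system. Each of them runs straight from the middle of an annulus to its boundary, crosses an edge of $\sigma$, and continues to the middle of the next annulus. So it meets $\sigma$ exactly once. Conversely, each edge of $\sigma$ is transverse to the direction of $B$, and so enters one of the open annuli around $B$. It cannot end there, since its endpoints are singularities. It therefore crosses that annulus and meets $B$. Choosing one arc of $B$ through each edge gives a dual system $\Delta$.

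Now move $c$ as in Lemma \ref{slide}, so that $|c\cap B|=i(c,B)$. The classes of the arcs $\alpha_m$ are unchanged, so each $\alpha_m$ crosses $\Delta\subset B$ at least $\ell_q(\alpha_m)$ times. Summing gives the inequality. If $s=i(c,B)=0$, then $c$ lies in $S\setminus\Delta$, hence in a disk with at most one puncture, which is impossible.
\end{proof}

\begin{corollary}\label{three}
Suppose $q$ and $q'$ both have annular decompositions with core $A_0$, and $F(q)\cap F(q')=\emptyset$. If neither $\phi\in\Aff^+(q)$ nor $\phi'\in\Aff^+(q')$ preserves $A_0$, then (\ref{key}) holds for every curve $c$.
\end{corollary}

\begin{proof}
Isotope $c$ to form no bigon with $A_0$. None of its $i(c,A_0)$ arcs is short for both $q$ and $q'$, so each satisfies $\ell_q(\alpha)+\ell_{q'}(\alpha)\geq3$. Apply Proposition \ref{count} to $\phi$ and to $\phi'$, and add.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsect}

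The set $F=F(q_1)\cup\cdots\cup F(q_P)$ is finite by Lemma \ref{finite}. By Lemma \ref{noarc}, for any $\alpha,\beta\in F$ there is at most one integer $k$ with $h^k(\alpha)=\beta$. So we may choose $K\geq1$ such that $h^k(F)\cap F=\emptyset$ whenever $|k|\geq K$. We take $K_2=\cdots=K_P=K$.

Given $k_1,\dots,k_P$ as in the theorem, let $q_p'$ be the image of $q_p$ under $h^{k_p}$, and put $G_p=h^{k_p}G(q_p)h^{-k_p}<\Aff^+(q_p')$. By compatibility, $A_0$ is a core for $q_p'$ and its stabilizer in $G_p$ is $G_0$. The sets $F(q_p')=h^{k_p}(F(q_p))$ are pairwise disjoint, since any two of the exponents differ by at least $K$. By Corollary \ref{three}, inequality (\ref{key}) holds whenever $\phi$ and $\phi'$ lie in different factors and outside $G_0$.

\medskip\noindent
{\bf Claim.} {\em Every cyclically reduced product $\phi=\phi_1\cdots\phi_r$ maps to a pseudo-Anosov automorphism.}

\medskip\noindent
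{\em Proof of claim.} Extend the sequence $\phi_j$ to all $j\geq1$ with period $r$. Put $\psi_0=1$ and $\psi_j=\phi_1\cdots\phi_j$. For a curve $c$, define
$$x_j=i(c,\psi_j(A_0))\qquad(j\geq0).$$
For $j\geq1$, the curve $c_j=\psi_j^{-1}(c)$ satisfies
$$x_{j-1}=i(c_j,\phi_j^{-1}(A_0)),\qquad x_j=i(c_j,A_0),\qquad x_{j+1}=i(c_j,\phi_{j+1}(A_0)).$$
The elements $\phi_j^{-1}$ and $\phi_{j+1}$ lie in different factors and outside $G_0$, so (\ref{key}) gives
\begin{equation}\label{convex}
x_{j-1}+x_{j+1}\geq3x_j.
\end{equation}

Suppose $\phi^m(c)=c$ for some $m\geq1$. Since $\psi_{j+mr}=\phi^m\psi_j$, the sequence $x_j$ has period $mr$. Let $X$ be its sum over one period. Summing (\ref{convex}) over a period gives $2X\geq3X$, so every $x_j$ is zero. But $x_0=x_1=0$ contradicts the last assertion of Proposition \ref{count}. Thus no positive power of $\phi$ fixes a curve, and $\phi$ is pseudo-Anosov. This proves the claim.

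\medskip
By \S\ref{group} and the claim, an element that is not conjugate into a factor has pseudo-Anosov image, and so is not in the kernel. The map is injective on each factor, hence it is injective. Finally, by \S\ref{veech}, an element of a factor is pseudo-Anosov or lies in an elliptic or parabolic subgroup of that factor. \hfill$\Box$

\subsection{Other combinations}

After its first two paragraphs, the proof uses only that the factors have the same stabilizer of $A_0$ and pairwise disjoint sets of short arcs. The conclusions therefore hold for any family of Veech groups with these properties, finite or not. For example, when $h$ and $G(q)$ are compatible they hold for the family $h^{jK}G(q)h^{-jK}$, $j\in\mathbb Z$, as in \cite[Theorem 9.1]{LR}.

We can also bound the number of exceptional exponents in Theorem \ref{twofactor}. Its conclusions hold for every integer $k$ with $F(q_1)\cap h^k(F(q_2))=\emptyset$. By Lemma \ref{noarc}, this excludes at most $|F(q_1)|\,|F(q_2)|$ integers. A spine has at most $4g-4+2n$ vertices and Euler characteristic $2-2g$, so it has at most $6g-6+2n$ edges. The proof of Lemma \ref{finite} then bounds $|F(q)|$ in terms of $g$ and $n$. Hence the number of exceptional $k$ has a bound that depends only on the topology of $R$.

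\section{Concluding remarks}\label{remarks}

Inequality (\ref{convex}) also bounds dilatations from below. Let $\mu=(3+\sqrt5)/2$, so that $\mu+\mu^{-1}=3$ and (\ref{convex}) becomes
$$x_{j+1}-\mu^{-1}x_j\ \geq\ \mu\,(x_j-\mu^{-1}x_{j-1}).$$
Take $c$ to be a component of $A_0$. Then $x_0=0$, and $x_1\geq1$ by Proposition \ref{count}, so $x_j\geq\mu^{j-1}$ for all $j\geq1$. The dilatation of a pseudo-Anosov automorphism $\phi$ equals $\lim_{m\to\infty}i(a,\phi^m(b))^{1/m}$ for any curves $a$ and $b$ \cite[Chapter 14]{FM}. With the constants chosen above, a cyclically reduced product of length $r$ therefore has dilatation at least $\mu^r$.

\end{document}
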